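\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Shape Theorems for Poisson Hail]{A Short Proof of the Shape Theorems\\
for Poisson Hail on a Bivariate Ground}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the shape theorems of Baccelli, Chang-Lara and
Foss for the ice heap built by Poisson hail on a substrate. The linear bound on
the heap comes from one first moment computation, and almost sure convergence
from one telescoping sum of variances. No discretization, percolation,
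branching process or ergodic theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

The present paper is about the Poisson Hail growth model of Baccelli and Foss
\cite{BF}. Hailstones fall on $\R^d$ at the points of a space-time Poisson
process. Each has a random compact \emph{footprint} and a random \emph{height},
and comes to rest on the highest point below it. In the bivariate version of
Baccelli, Chang-Lara and Foss \cite{BCF}, the ground supports hailstones only
on a set $\cK$, the \emph{substrate}, and those which land neither on $\cK$ nor
on the heap are lost. The case $\cK=\{0\}$ is called the \emph{stick model}.

The main results of \cite{BCF} are two laws of large numbers for the stick
model: one for the height of the heap in a convex set of directions, and one
for the extent of its projection on the ground. Their proof has two
ingredients. The first is a linear bound on the mean height, which rests on a
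construction from \cite{BF}: space and time are discretized, the hailstones of
each time slot are grouped into subcritical percolation clumps, the clumps are
decoupled, and the result is dominated by a weighted branching process. The
second is Liggett's subadditive ergodic theorem \cite{Lig}, applied along a
measurable selection of extremal points of the heap. A linear bound for
heavier tails was obtained on the lattice in \cite{FKM}, by way of greedy
lattice animals.

We replace each of the two ingredients by a short computation. The heap is made
of chains of overlapping hailstones. Since the members of a chain must arrive
in order, the mean weighted number of chains of size $n$ at time $t$ is at most
$(\kappa t)^n/n!$ for a constant $\kappa$. Summing over $n$ gives the linear
bound. Next, if $X_t$ is the quantity to be studied, restarting the heap from
one of its points shows that
\[
\Var\big(e^{-X_t/(2t)}\big)\le L(t)-L(2t),\qquad
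\text{where } L(t):=\E e^{-X_t/t}.
\]
The right side telescopes, and almost sure convergence follows. Apart from
basic measure theory, the only result we quote is the formula for the factorial
moments of a Poisson process.

The underlying ideas have a history. Descriptions of the height by paths, the
restart from a point of the heap and the reversal of time are all in
\cite{BCF}; see also \cite{BF,FKM}, and \cite{Sep,Pen} for the related model of
ballistic deposition. Counting time-ordered paths is a classical way to bound a
speed of growth. Penrose \cite{Pen} does so for ballistic deposition, and
chains of overlapping Poisson balls are counted by the Mecke formula in, for
instance, \cite{BMP}. Summing variances along dyadic times is the idea of the
Kesten--Hammersley lemma \cite{Kes,Ham}, which is applied to passage times in
\cite{Pen}, and Laplace transforms of superconvolutive laws go back to
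\cite{Ham}. Lemma \ref{lem:lln} below is a variant of that lemma, in which the
use of a bounded variable removes the need for second moments and passage
times.

In Section \ref{sec:model} we describe the model in terms of chains. Section
\ref{sec:stick} proves the two main results, Theorems \ref{thm:height} and
\ref{thm:gauge}; the count of chains is carried out in the Appendix. Sections
\ref{sec:compact} and \ref{sec:cone} are not needed for these two theorems.
They deduce the results of \cite{BCF} for compact and conical substrates. The
phase transition studied in \cite{BCF} is not revisited.

\section{The model}\label{sec:model}

\subsection{Precise Formulation}

Let $(C,\sigma)$ be a random pair with law $Q$, where $C\subset\R^d$ is compact
and $\sigma\ge0$, and let $\xi$ be the diameter of $C$. The hailstones are the
points $(x,t,C,\sigma)$ of a Poisson process $\Phi$ with intensity measure
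$\lambda\,dx\,dt\,Q(dC,d\sigma)$, where $x\in\R^d$, $t\in\R$ and $\lambda>0$.
Such a hailstone has arrival time $t$, footprint $x+C$ and height $\sigma$.
Almost surely all arrival times are distinct. We write $S_{(x,s)}$ for the
shift which moves the origin of space-time to $(x,s)$. It preserves the law of
$\Phi$.

In \cite{BCF}, $\sigma$ and $\xi^d$ are assumed to have finite exponential
moments. We need this only of $\sigma$ and $\xi$. By H\"older's inequality we
can then fix $c>0$ such that
\begin{equation}\label{eq:kappa}
\kappa:=\lambda\,\E\big[(1+\xi)^{2d}e^{c(\sigma+\xi)}\big]<\infty .
\end{equation}

\subsection{Height Profile Function}

The height $H_{(x,t)}$ of the heap above $x$ at time $t$ starts from $0$ if
$x\in\cK$, and from $-\infty$ otherwise. When a hailstone with footprint $B$
and height $\sigma$ arrives at time $t>0$, the height at each point of $B$
becomes $\sigma+\sup_{y\in B}H_{(y,t-)}$. There are no other changes.

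\begin{definition}
A \emph{$t$-chain} from $y$ to $x$ is a sequence $\pi$ of hailstones, with
arrival times $0<t_1<\dots<t_n\le t$ and footprints $B_1,\dots,B_n$, such that
\[
y\in B_1,\qquad B_{i-1}\cap B_{i}\ne\emptyset\quad(1<i\le n),\qquad x\in B_n.
\]
The empty sequence is a $t$-chain from any point to itself. We denote by
$\sigma(\pi)$ the sum of the heights in $\pi$ and by $\xi(\pi)$ the sum of the
diameters. Notice that $|x-y|\le\xi(\pi)$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $K\subset\R^d$ be a non-empty compact set of diameter $\xi_0$. Then, for
all $t>0$,
\[
\E\sum_{\pi}e^{c(\sigma(\pi)+\xi(\pi))}\le(1+\xi_0)^d\,e^{\kappa t},
\]
where the sum is over the $t$-chains that start in $K$.
\end{lemma}

The proof is in the Appendix. The lemma shows that a.s.\ only finitely many
$t$-chains start in any bounded set. The reflection of time $u\mapsto t-u$
preserves the law of $\Phi$ and reverses chains, so only finitely many end
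there.

Heights never decrease. Hence the level of the top of a hailstone is its own
height, plus the largest of the initial values on its footprint and of the tops
of the earlier hailstones that meet it. Iterating this relation follows chains
backwards, so it stops after finitely many steps, and gives
\begin{equation}\label{eq:H}
H_{(x,t)}=\sup\{\sigma(\pi):\ \pi\text{ is a $t$-chain from a point of $\cK$ to }x\},
\end{equation}
where the supremum is $-\infty$ if there is no such chain. We work with
\eqref{eq:H} from now on. The \emph{spatial projection} of the heap is
$F_t:=\{x:H_{(x,t)}\ge0\}$.

\subsection{Monotonicity}

By \eqref{eq:H}, $H_{(x,t)}$ and $F_t$ are non-decreasing in $t$. A chain that
ends at $x$ by time $s$ can be continued by any chain that starts at $x$ after
time $s$. For $\cK=\{0\}$ this gives
\begin{equation}\label{eq:concat}
H_{(x+y,s+t)}\ge H_{(x,s)}+H_{(y,t)}\circ S_{(x,s)}.
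\end{equation}

\section{The Stick Model: $\cK=\{0\}$}\label{sec:stick}

\subsection{Height Growth}

Let $S^d_+$ be the set of unit vectors $(x,h)\in\R^d\times\R$ with $h>0$.

\begin{definition}\label{def:height}
For a non-empty $\Theta\subset S^d_+$, let
$\Gamma:=\{\rho\theta:\rho\ge0,\ \theta\in\Theta\}$ and
\[
\HH^{(\Theta)}_t:=\sup\{h:\ (x,h)\in\Gamma\text{ and }H_{(x,t)}\ge h
\text{ for some }x\}.
\]
We call $\Theta$ \emph{convex} if the cone $\Gamma$ is convex, that is, if
$\Gamma+\Gamma\subset\Gamma$.
\end{definition}

The point $(0,0)$ always qualifies, so $\HH^{(\Theta)}_t\ge0$.

\begin{theorem}\label{thm:height}
Let $\Theta$ be convex and closed in $S^d_+$. Then
\[
\gamma^{(\Theta)}:=\sup_{t>0}\frac{\E\HH^{(\Theta)}_t}{t}\le\frac{\kappa}{c},
\]
and $\HH^{(\Theta)}_t/t\to\gamma^{(\Theta)}$ as $t\to\infty$, a.s.\ and in
$L_1$. In particular, $\E\HH^{(\Theta)}_t/t\to\gamma^{(\Theta)}$.
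\end{theorem}

The proof uses two lemmas, which will also serve for the spatial projection.

\begin{lemma}\label{lem:linear}
Let $M_t$ be the maximum of $\sigma(\pi)+\xi(\pi)$ over the $t$-chains that
start at the origin. Then $\E M_t\le\kappa t/c$ for all $t>0$.
\end{lemma}

\begin{proof}
By Jensen's inequality and Lemma \ref{lem:count} with $K=\{0\}$,
$e^{c\E M_t}\le\E e^{cM_t}\le e^{\kappa t}$.
\end{proof}

\begin{lemma}\label{lem:lln}
For $t>0$, let $X_t\ge0$ be a measurable function of the arrivals in $(0,t]$.
Assume that $X_t$ is non-decreasing in $t$, that
$\gamma:=\sup_{t>0}\E X_t/t$ is finite, and that the following restart property
holds for all $s,t>0$.
\begin{itemize}
\item[(R)] Given the arrivals in $(0,s]$ and a number $r\in[0,X_s)\cup\{0\}$,
there is a point $x\in\R^d$ such that, whatever the later arrivals,
\[
X_{s+t}\ge r+X_t\circ S_{(x,s)}.
\]
\end{itemize}
Then $X_t/t\to\gamma$ a.s.\ and in $L_1$.
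\end{lemma}

\begin{proof}
Let $\varphi_t(a):=\E e^{-aX_t}$ for $a>0$. Fix the arrivals in $(0,s]$, and
take $r$ and $x$ as in (R). The later arrivals are independent of the fixed
ones and $x$ is now a constant, so the integral of $e^{-aX_{s+t}}$ over the
later arrivals is at most $e^{-ar}\varphi_t(a)$. This statement no longer
involves $x$. Letting $r$ tend to $X_s$ and then integrating over the arrivals
in $(0,s]$, we get
\begin{equation}\label{eq:submult}
\varphi_{s+t}(a)\le\varphi_s(a)\,\varphi_t(a).
\end{equation}
Put $Y_t:=e^{-X_t/(2t)}$ and $L(t):=\E Y_t^2=\varphi_t(1/t)$.

\smallskip
\textbf{Step 1: $L(t)\to e^{-\gamma}$.}
Jensen's inequality gives $L(t)\ge e^{-\gamma}$. On the other hand, for fixed
$u>0$, monotonicity and \eqref{eq:submult} give
\[
L(t)\le\varphi_u(1/t)^{\lfloor t/u\rfloor}
=\Big(1-\frac{\E X_u+o(1)}{t}\Big)^{\lfloor t/u\rfloor}
\longrightarrow e^{-\E X_u/u}\qquad(t\to\infty),
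\]
and $\E X_u/u$ can be taken arbitrarily close to $\gamma$.

\smallskip
\textbf{Step 2: dyadic times.}
By \eqref{eq:submult} with $s=t$ and $a=1/(2t)$,
\[
L(2t)\le(\E Y_t)^2\le\E Y_t^2=L(t).
\]
Hence $\E Y_t\to e^{-\gamma/2}$ and $\Var Y_t\le L(t)-L(2t)$. For each integer
$j\ge1$, summing over $t=j2^k$ gives
\[
\E\sum_{k\ge0}\big(Y_{j2^k}-\E Y_{j2^k}\big)^2\le L(j)\le1 .
\]
So the terms of this series tend to $0$ a.s. Therefore
$Y_{j2^k}\to e^{-\gamma/2}$, that is, $X_{j2^k}/(j2^k)\to\gamma$ a.s.\ as
$k\to\infty$.

\smallskip
\textbf{Step 3: all times.}
Fix an integer $n\ge1$. Each $t\ge n$ lies in an interval $[j2^k,(j+1)2^k)$
with $n\le j<2n$ and $k\ge0$. By monotonicity and Step 2, a.s.,
\[
\frac{n}{n+1}\,\gamma\le\liminf_{t\to\infty}\frac{X_t}{t}
\le\limsup_{t\to\infty}\frac{X_t}{t}\le\frac{n+1}{n}\,\gamma .
\]
Letting $n\to\infty$ proves the a.s.\ convergence. Finally, since
$\E X_t/t\le\gamma$, we have $\E|X_t/t-\gamma|\le2\,\E(\gamma-X_t/t)^+$, which
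tends to $0$ by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
The process $X_t:=\HH^{(\Theta)}_t$ is non-decreasing, and
$0\le X_t\le M_t$.\footnote{As for measurability, for $a\ge0$ we have $X_t>a$
if and only if, for some non-empty $t$-chain $\pi$ starting in $\cK$, the
compact set $B_n\times[0,\sigma(\pi)]$ hits the $\sigma$-compact set
$\Gamma\cap\{h>a\}$.} By Lemmas \ref{lem:linear} and \ref{lem:lln}, it is
enough to check (R).

Given $r$, choose $(x,h)\in\Gamma$ with $r\le h\le H_{(x,s)}$, taking $(0,0)$
if $r=0$. Let $(y,h')\in\Gamma$ satisfy $h'\le H_{(y,t)}\circ S_{(x,s)}$. Then
$(x+y,h+h')\in\Gamma$ by convexity, and $H_{(x+y,s+t)}\ge h+h'$ by
\eqref{eq:concat}. Thus $X_{s+t}\ge r+h'$, and the supremum over $(y,h')$ gives
(R).
\end{proof}

\subsection{Spatial Projection}

\begin{definition}
A \emph{set-gauge} consists of a unit vector $v\in\R^d$ and a closed set
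$A\subset\R^d$ such that $0\in A$, $A+A\subset A$, and the distance $\delta$
from $-v$ to the convex hull of $A$ is positive. For a set-gauge, let
\[
D^{(A,v)}_t:=\inf\{r\ge0:\ (A+rv)\cap F_t=\emptyset\}.
\]
\end{definition}

\begin{theorem}\label{thm:gauge}
For every set-gauge,
\[
\phi^{A,v}:=\sup_{t>0}\frac{\E D^{(A,v)}_t}{t}\le\frac{\kappa}{c\,\delta},
\]
and $D^{(A,v)}_t/t\to\phi^{A,v}$ as $t\to\infty$, a.s.\ and in $L_1$. In
particular, $\E D^{(A,v)}_t/t\to\phi^{A,v}$.
\end{theorem}

\begin{proof}
The process $X_t:=D^{(A,v)}_t$ is non-negative and
non-decreasing.\footnote{It is measurable: $F_t$ is the union of $\{0\}$ and
finitely many footprints, hence compact, and $A$ is closed, so the infimum may
be restricted to rational $r$.} Let $a\in A$ and $r>0$. Since $A$ contains
$0,a,2a,\dots$, its convex hull contains $a/r$, and so $|a+rv|\ge\delta r$.
Every point of $F_t$ has norm at most $M_t$. Hence $X_t\le M_t/\delta$, and
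again it only remains to check (R).

Given $r$, the set $A+uv$ meets $F_s$ for every $u\in[0,r]$; for $u=0$ both
contain the origin. Choose $x\in(A+rv)\cap F_s$. If
$0\le u<X_t\circ S_{(x,s)}$, then $A+uv$ contains a point $y$ of
$F_t\circ S_{(x,s)}$. The point $x+y$ lies in $A+(r+u)v$ because
$A+A\subset A$, and in $F_{s+t}$ by \eqref{eq:concat}. So $A+uv$ meets
$F_{s+t}$ whenever $0\le u<r+X_t\circ S_{(x,s)}$, which is (R).
\end{proof}

\section{The Model with $\cK$ Compact}\label{sec:compact}

In this section and the next we assume, as is done in \cite{BCF} for these
substrates, that with positive probability the interior of $C$ contains the
origin. We define $\HH^{(\Theta)}_t$ as in Definition \ref{def:height}, with
the value $0$ if no point qualifies. The constant $\gamma^{(\Theta)}$ is still
that of the stick model.

\begin{theorem}\label{thm:compact}
Let $\cK$ be non-empty and compact, and let $\Theta$ be convex and closed in
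$S^d_+$. Then $\HH^{(\Theta)}_t/t\to\gamma^{(\Theta)}$ a.s.\ and in $L_1$.
\end{theorem}

\begin{lemma}\label{lem:cover}
Let $z\in\R^d$ and let $K$ be compact. With positive probability, there are
$1$-chains from $z$ to all the points of $K$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that, with positive probability, $C$ contains the closed
ball of radius $2\rho$ about the origin. Choose points $z=z_1,\dots,z_N$ with
$|z_{i+1}-z_i|\le\rho$ whose closed $\rho$-balls cover $K$. With positive
probability, for each $i$ a hailstone with such a $C$ arrives within distance
$\rho$ of $z_i$ during $((i-1)/N,i/N]$. Its footprint contains the $\rho$-ball
about $z_i$. These hailstones form a chain that starts at $z$ and covers $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Write $\gamma=\gamma^{(\Theta)}$, and let $X_t$ and $X^0_t$ be the values of
$\HH^{(\Theta)}_t$ for the substrates $\cK$ and $\{0\}$.

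Let $G$ be the event that $1$-chains join $0$ to all the points of $\cK$. On
$G$, concatenation gives $X_t\circ S_{(0,1)}\le X^0_{t+1}$ for all $t$. The
process on the left has the law of $(X_t)$ and is independent of $G$, and
$\Prob(G)>0$. So Theorem \ref{thm:height} gives $\limsup X_t/t\le\gamma$ a.s.,
and
\[
\Prob(G)\,\E(X_t/t-\gamma)^+\le\E(X^0_{t+1}/t-\gamma)^+\longrightarrow0 .
\]

Now fix $z\in\cK$. For $m=1,2,\dots$, let $G_m$ be the event that a chain
arriving during $(m-1,m]$ joins $z$ to $0$. These events are independent and
have the same positive probability, so a.s.\ one of them occurs. On $G_m$ we
have $X_{m+t}\ge X^0_t\circ S_{(0,m)}$ for all $t$. Hence
$\liminf X_t/t\ge\gamma$ a.s., and $\E(\gamma-X_t/t)^+\to0$ by bounded
convergence.
\end{proof}

\section{The Model with $\cK$ a Convex Cone}\label{sec:cone}

\begin{theorem}\label{thm:cone}
Let $\cK$ be a closed convex cone with vertex at the origin, and let
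$\Theta:=S^d_+\cap(\cK\times\R)$. Then, for every $x\in\R^d$,
$\max(0,H_{(x,t)})/t\to\gamma^{(\Theta)}$ in $L_1$.
\end{theorem}

\begin{proof}
Here $\Gamma=(\cK\times(0,\infty))\cup\{(0,0)\}$. So, for the substrate
$\{x\}$, the variable $\HH^{(\Theta)}_t$ is the largest $\sigma(\pi)$ over the
$t$-chains from $x$ to a point of $\cK$, or $0$ if there is none. The
reflection $u\mapsto t-u$ turns these into the $t$-chains from a point of $\cK$
to $x$. By \eqref{eq:H}, this variable therefore has the law of
$\max(0,H_{(x,t)})$ for the substrate $\cK$. Convergence to a constant in $L_1$
depends only on the law at each time, so Theorem \ref{thm:compact} for the
substrate $\{x\}$ concludes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We use the following case of the multivariate Mecke formula
\cite[Chapter 4]{LP}. For a Poisson process with $\sigma$-finite intensity
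measure $\mu$ and a measurable $f\ge0$, the mean of the sum of
$f(p_1,\dots,p_n)$ over all $n$-tuples of distinct points of the process is
$\int f\,d\mu^{\otimes n}$.

Consider the chains of $n\ge1$ hailstones $(x_i,t_i,C_i,\sigma_i)$, with
footprints $B_i=x_i+C_i$ and diameters $\xi_i$, and put $B_0:=K$. The times
range over a simplex of volume $t^n/n!$. Given the marks and
$x_1,\dots,x_{i-1}$, the condition $B_{i-1}\cap B_i\ne\emptyset$ confines $x_i$
to the set $\{b-z:b\in B_{i-1},\ z\in C_i\}$. This set has diameter at most
$\xi_{i-1}+\xi_i$. It thus fits in a cube of that side, and its volume is at
most
\[
(\xi_{i-1}+\xi_i)^d\le(1+\xi_{i-1})^d(1+\xi_i)^d .
\]
Integrating over $x_n,\dots,x_1$, in this order, we find that the admissible
positions have volume at most $(1+\xi_0)^d\prod_{i=1}^n(1+\xi_i)^{2d}$. The
integral over the marks now factorizes, and by \eqref{eq:kappa} these chains
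contribute at most
\[
(1+\xi_0)^d\,\frac{(\lambda t)^n}{n!}
\Big(\E\big[(1+\xi)^{2d}e^{c(\sigma+\xi)}\big]\Big)^n
=(1+\xi_0)^d\,\frac{(\kappa t)^n}{n!}.
\]
The empty chain contributes $1$. Summing over $n\ge0$ proves the lemma.
\end{proof}

\end{document}
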